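\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\title{The expansion rate of analytic mappings \\ with bounded compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ivrii and Nicolau characterized the analytic self-maps of the unit disk with bounded compression in five ways. We prove a sharp quantitative form of their theorem. The mean rate at which such a map expands large hyperbolic circles equals $1-D^+(C)$, where $D^+(C)$ is the uniform upper density of its critical set. The same number is the critical exponent for descent in Carleson squares, quasigeodesic rays, Aleksandrov-Clark measures and zero sets. We also compute the H\"older exponent of the map at almost every boundary point, and the local dimension of almost every Aleksandrov-Clark measure, from the critical set.
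\end{abstract}

\section{Introduction}

We equip the unit disk $\D$ with the metric $\lambda(z)|dz|=2|dz|/(1-|z|^2)$ and write $d_h$, $B_h(z,R)$ and $A_h$ for the associated distance, balls and area. Normalized Lebesgue measure on $\T$ is denoted by $m$. We put
$$
\varphi_z(w)=\frac{w+z}{1+\overline zw},\qquad \rho(z,w)=|\varphi_z^{-1}(w)|,\qquad P(z,w)=\frac{1-|z|^2}{|1-\overline wz|^2}.
$$
Throughout, $F$ is a non-constant analytic self-map of $\D$ with critical set $C$ and hyperbolic derivative $D_hF(z)=(1-|z|^2)|F'(z)|/(1-|F(z)|^2)$. Zeros and critical points are counted with multiplicity.

Following O.~Ivrii and A.~Nicolau \cite{IN}, we say that $F$ has {\em bounded compression} (BC) if $\inf_z\diam_hF(B_h(z,1))>0$. Their main theorem describes BC mappings through Carleson squares, geodesic rays, Aleksandrov-Clark measures, zeros and critical points. These descriptions are qualitative. For instance, they provide one ray from each point which is mapped to a quasigeodesic, with an unspecified exponent. We show that a single number governs all of them. This number is the {\em expansion rate}
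$$
\beta(F)=\liminf_{R\to\infty}\ \inf_{z\in\D}\ \frac1R\int_{\T}d_h\bigl(F(z),F(\varphi_z(r\xi))\bigr)\,dm(\xi),\qquad r=\tanh(R/2).
$$
The Schwarz lemma gives $0\le\beta(F)\le1$.

The set $C$ is {\em quasi-separated} if the number of its points in $B_h(z,1)$ is bounded independently of $z$. Its {\em uniform upper density} \cite{seip} is
$$
D^+(C)=\limsup_{r\to1}\ \sup_{z\in\D}\ \frac1{\log\frac1{1-r}}\sum_{c\in C:\ 1/2<\rho(z,c)<r}\bigl(1-\rho(z,c)\bigr).
$$
The lower density $D^-(C)$ is defined with $\liminf$ and $\inf$ instead. The map $F$ is a {\em maximal Blaschke product} if $D_hF\ge D_hG$ for all analytic self-maps $G$ with the same critical set \cite{kraus}.

Unless stated otherwise, arcs $I\subset\T$ are half-open and have length $|I|<1/2$. If $\xi_I$ is the midpoint of $I$, we set
$$
z_I=(1-|I|/2)\,\xi_I,\qquad Q_I=\{r\xi:\xi\in I,\ 1-|I|<r\le1\}.
$$
A finite positive measure $\nu$ on $\overline\D$ is a {\em Carleson measure} if $\nu(Q_I)\lesssim|I|$. As in \cite{IN}, the arc $I$ is {\em heavy} for $\nu$ if
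$$
\frac{\nu(Q_I)}{|I|}\ge\frac1{100}\int P(z_I,w)\,d\nu(w).
$$
For $\alpha\in\T$, the {\em Aleksandrov-Clark measure} $\mu_\alpha$ is the measure on $\T$ with $\int P(z,\xi)\,d\mu_\alpha(\xi)=P(F(z),\alpha)$.

Let $\cD_N(I)$ be the partition of $I$ into $2^N$ equal arcs. We say that an inequality holds {\em for most sub-arcs $J$ of every (heavy) arc $I$} if there are $A,\eta>0$ with the following property: for every (heavy) arc $I$ and every $N\ge1$, the proportion of $J\in\cD_N(I)$ for which it fails is at most $A2^{-\eta N}$.

Finally, let $E_z(t,K)$ be the set of directions $\xi\in\T$ for which the geodesic ray $\gamma=\varphi_z([0,\xi))$ satisfies
$$
d_h(F(w_1),F(w_2))\ge t\,d_h(w_1,w_2)-K,\qquad w_1,w_2\in\gamma.
$$
We measure this set by the Hausdorff content $\cH^d_\infty(E)=\inf\sum m(I_j)^d$, where the infimum is over covers of $E$ by open arcs of any length. For $0<d\le 1$, the whole circle has content $1$.

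\begin{theorem}\label{main}
For each $0\le s<1$, Conditions {\em (1)--(6)} below are equivalent.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item Expansion rate: $\beta(F)>s$.

\item Hyperbolic descent: For some $t>s$, most sub-arcs $J$ of every arc $I$ satisfy
$$
1-|F(z_J)|\le\biggl(\frac{|J|}{|I|}\biggr)^{t}\bigl(1-|F(z_I)|\bigr).
$$

\item Quasigeodesic rays: There are $t>s$ and $\eta,K_0>0$ such that
$$
\cH^d_\infty\bigl(E_z(t,K)\bigr)\ge d,\qquad\text{where } d=1-e^{-\eta K},
$$
for all $z\in\D$ and $K\ge K_0$.

\item Aleksandrov-Clark measures: Fix any $\alpha\in\T$ and put $\mu=\mu_\alpha$. For some $t>s$, most sub-arcs $J$ of every heavy arc $I$ satisfy
$$
\frac{\mu(J)}{|J|}\le\biggl(\frac{|J|}{|I|}\biggr)^{t}\,\frac{\mu(I)}{|I|}.
$$

\item Zero sets: $F$ is a Blaschke product, $\sigma=\sum_{F(z)=0}(1-|z|^2)\delta_z$ is a Carleson measure, and for some $t>s$, most sub-arcs $J$ of every heavy arc $I$ satisfy
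$$
\frac{\sigma(Q_J)}{|J|}\le\biggl(\frac{|J|}{|I|}\biggr)^{t}\,\frac{\sigma(Q_I)}{|I|}.
$$

\item Critical points: $F$ is a maximal Blaschke product, $C$ is quasi-separated and $D^+(C)<1-s$.
\end{enumerate}
For $s=0$, they are equivalent to bounded compression. If $F$ is BC, then
$$
\beta(F)=1-D^+(C),
$$
and the estimates in {\em (2)--(5)} hold for every $0<t<1-D^+(C)$.
\end{theorem}

The following remarks relate the theorem to earlier work and record its consequences.

\begin{enumerate}[wide]

\item {\bf The theorem of Ivrii and Nicolau.} The conditions of \cite[Theorem 1.1]{IN} correspond to $s=0$, but they assert the existence of only one sub-arc or one ray. Theorem \ref{main} replaces the single sub-arc by all but an exponentially small proportion of sub-arcs. It replaces the single ray by a set of rays whose dimension and content tend to $1$ exponentially fast in $K$. It also identifies the exponent, and shows that each of (2)--(5) determines $D^+(C)$. We use the following part of their result.

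\begin{theoremA}[\cite{IN}]
$F$ is BC if and only if it is a maximal Blaschke product, $C$ is quasi-separated and $D^+(C)<1$. In this case $F$ is a Blaschke product and $\sigma$ is a Carleson measure.
\end{theoremA}

\item {\bf Sharpness.} Whatever the density, the range $t<1-D^+(C)$ cannot be enlarged, even if one asks for a single ray.

\begin{theorem}\label{sharp}
For every $0<b\le1$, there is a BC mapping $F$ with $D^+(C)=1-b$ and
\begin{equation}\label{eq:sharp}
1-|F(z)|\gtrsim(1-|z|)^b\log\frac1{1-|z|},\qquad z\in\D.
\end{equation}
In particular, $E_z(b,K)$ is empty for all $z$ and $K$.
\end{theorem}

\item {\bf A pointwise formula.} The function
$$
n_C(z)=\frac12\sum_{c\in C}\frac{(1-|c|^2)^2}{|1-\overline cz|^2}
$$
is a weighted count of the critical points near the segment $[0,z]$. It measures how much $F$ shortens this segment. Recall that an analytic function $g$ is a {\em Bloch function} if $(1-|z|)|g'(z)|$ is bounded.

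\begin{theorem}\label{pointwise}
If $F$ is BC, then there is a Bloch function $g$ such that
$$
d_h(0,F(z))=d_h(0,z)-n_C(z)+\operatorname{Re}g(z)+O(1),\qquad z\in\D.
$$
\end{theorem}

\item {\bf H\"older exponents.} By \cite[Corollary 1.3]{IN}, a BC mapping satisfies $1-|F(r\xi)|=O((1-r)^t)$ almost everywhere for some $t>0$. We can compute the exponent in terms of the radial density $D_C(z)=n_C(z)/\log\frac1{1-|z|}$.

\begin{corollary}\label{holder}
Let $F$ be BC.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $t<1-D^+(C)$, then $1-|F(r\xi)|=O((1-r)^t)$ for all $\xi$ outside a set of Hausdorff dimension less than $1$.
\item For almost every $\xi\in\T$,
$$
\frac{\log(1-|F(r\xi)|)}{\log(1-r)}=1-D_C(r\xi)+o(1),\qquad r\to1,
$$
and all limit points of $D_C(r\xi)$ lie in $[D^-(C),D^+(C)]$.
\end{enumerate}
\end{corollary}

For the maps in Theorem \ref{sharp}, the estimate in (a) with $t=1-D^+(C)$ fails at every point.

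\item {\bf Dimension of Aleksandrov-Clark measures.} Let $I(\xi,\delta)$ be the closed arc of length $2\delta$ centered at $\xi$.

\begin{corollary}\label{dimension}
Let $F$ be BC. For almost every $\alpha\in\T$ and $\mu_\alpha$-almost every $\xi$,
$$
\frac{\log\mu_\alpha(I(\xi,\delta))}{\log\delta}=D_C((1-\delta)\xi)+o(1),\qquad\delta\to0,
$$
and all limit points of this quotient lie in $[D^-(C),D^+(C)]$. In particular, if $D^-(C)=D^+(C)=D$, then almost every $\mu_\alpha$ has exact dimension $D$.
\end{corollary}

\item {\bf Counting zeros.} The Carleson condition on the zeros also improves.

\begin{corollary}\label{zeros}
If $F$ is BC, then there is $p<1$ such that its zeros satisfy $\sum_{z_n\in Q_I}(1-|z_n|)^p\lesssim|I|^p$ for all arcs $I$.
\end{corollary}

\item {\bf Branched covers.} Suppose $F$ is the lift of a branched cover between compact hyperbolic surfaces. Then $\beta(F)$ is a Lyapunov exponent, which can be expressed through the degree and the areas of the two surfaces; see A.~Kappes \cite[Proposition 3.1]{kappes}. In this case, the identity $\beta(F)=1-D^+(C)$ amounts to the Riemann-Hurwitz formula. B.~Deroin and R.~Dujardin \cite{DD} proved related formulas and dimension estimates for projective structures. Our results require no group invariance.

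\item {\bf Related work and methods.} Maps which almost preserve hyperbolic area are studied in \cite{APHA}, and maps with $\sup D_hF<1$ in \cite{nicolau}. The radial growth of $F$ has previously been described by a square function of $D_hF$; see \cite[Section 3.1]{IN} and \cite{LN}.

From \cite{IN} we take the ideas of using Green's formula in Carleson squares and Jensen's formula for $F'$. In particular, the inequality $\beta(F)\le1-D^+(C)$ for BC mappings is implicit in \cite[Lemma 7.1]{IN}. To retain the exact constant, we smooth by an invariant convolution, as is done in interpolation theory \cite{BO}. We pass from averages to most sub-arcs by the exponential moment argument behind the Azuma-Hoeffding inequality.
\end{enumerate}

Implicit constants may depend on $F$ and on fixed parameters, but not on the points, arcs or scales under consideration.

\section{Preliminary observations}

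Write $\Delta_h=\lambda^{-2}\Delta$. Given $R>0$, let $r=\tanh(R/2)$ and $L(R)=-\log(1-r^2)$, so that $R-\log4\le L(R)\le R$. Define
\begin{align*}
M_Rf(z)&=\int_{\T}f(\varphi_z(r\xi))\,dm(\xi),\\
T_Rf(z)&=\frac1{2\pi L(R)}\int_{B_h(z,R)}f(w)\log\frac r{\rho(z,w)}\,dA_h(w).
\end{align*}
For smooth $f$, Green's formula reads
\begin{equation}\label{eq:green}
M_Rf-f=L(R)\,T_R\Delta_hf.
\end{equation}
Taking $f=-\log(1-|z|^2)$ at the origin shows that $T_R1=1$. Being a convolution with a radial kernel, $T_R$ commutes with $\Delta_h$ \cite[Chapter II]{helgason}.

The word Lipschitz will always refer to $d_h$. For $|a|\le1$, the function $\log P(\cdot,a)$ is $1$-Lipschitz, since its Euclidean gradient has length $\lambda(z)|z-a|/|1-\overline az|$. We call a smooth real function $v$ a {\em potential} of $F$ if it is $1$-Lipschitz and $\Delta_hv=(D_hF)^2$. The functions
$$
v_a=-\log P(F,a),\qquad|a|\le1,
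$$
are potentials. If $a=F(z)$, then $v_a(w)-v_a(z)=L(d_h(F(z),F(w)))$. Hence every potential $v$ satisfies
\begin{equation}\label{eq:mean}
\begin{split}
M_Rv(z)-v(z)&=L(R)\,T_R\bigl((D_hF)^2\bigr)(z)\\
&=\int_{\T}d_h\bigl(F(z),F(\varphi_z(r\xi))\bigr)\,dm(\xi)+O(1).
\end{split}
\end{equation}
We will also use the normalized maps $G_z=\varphi_{F(z)}^{-1}\circ F\circ\varphi_z$. They fix the origin, and $F$ is BC exactly when no sequence of them converges locally uniformly to $0$.

\begin{lemma}\label{rate}
Let $b_R=\inf_\D T_R((D_hF)^2)$. Then $\beta(F)=\sup_Rb_R$. Moreover, $F$ is BC if and only if $\beta(F)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:mean}, $\beta(F)=\liminf_{R\to\infty}b_R$. A potential $v$ satisfies $|T_Rv-v|\le R$ and $\Delta_hT_Rv\ge b_R$. Applying \eqref{eq:green} to $T_Rv$ with radius $R'$, we get $M_{R'}v-v\ge b_RL(R')-2R$. Letting $R'\to\infty$ gives $\beta(F)\ge b_R$, which proves the first statement.

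Next, note that $T_R((D_hF)^2)(z)=T_R((D_hG_z)^2)(0)$. By Montel's theorem, $b_R=0$ if and only if some sequence $G_{z_n}$ tends to $0$.
\end{proof}

\section{Geodesic rays and hyperbolic descent}

Here we prove that Conditions (1), (2) and (3) are equivalent. We write $\E_{I,N}$ for the average over $J\in\cD_N(I)$. If an inequality of the type in (2), (4) or (5) holds for most sub-arcs up to a constant factor, then it holds without that factor for every smaller exponent. We use this without further comment.

\begin{lemma}\label{box}
Let $v$ be smooth and $1$-Lipschitz, and suppose that $T_R\Delta_hv\ge b$ for some $R>0$ and $b\in\mathbb R$. Then for all $I$ and $N$,
$$
\E_{I,N}\,v(z_J)\ge v(z_I)+bN\log2-A,
$$
where $A$ depends only on $R$ and $b$.
\end{lemma}

\begin{proof}
The hyperbolic translation taking $z$ to $z'$ along the geodesic through them moves each point of $B_h(z,R)$ by at most $d_h(z,z')\cosh R$. Thus $T_Rv$ is $\cosh R$-Lipschitz. It follows that
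$$
f(z)=T_Rv(z)+b\log(1-|z|^2)
$$
is Lipschitz, and it is subharmonic because $\Delta_hf=T_R\Delta_hv-b$.

In the coordinates $z=e^{-y+ix}$, we have $|\nabla f|\le B/y$ with $B=B(R,b)$. Let $\psi(y)$ be the average of $f$ over $e^{ix}\in I$. Then $|y\psi'|\le B$. Averaging the inequality $f_{yy}\ge-f_{xx}$ gives
$$
(\psi-y\psi')'=-y\psi''\le2B/|I|.
$$
Therefore $\psi(y_1)\ge\psi(y_0)-4B$ whenever $0<y_1<y_0\le|I|$.

Choose $e^{-y_0}=|z_I|$ and $e^{-y_1}=|z_J|$, where $J\in\cD_N(I)$. For any arc $J$,
\begin{equation}\label{eq:near}
d_h(z_J,|z_J|\xi)\le1,\qquad\xi\in J.
\end{equation}
Consequently $\E_{I,N}f(z_J)\ge f(z_I)-O(1)$. Since $|T_Rv-v|\le R$, the lemma follows.
\end{proof}

\begin{lemma}\label{deviation}
Let $X$ be a real function on arcs. Suppose that $|X(J)-X(I)|\le A$ for $J\in\cD_1(I)$, and that $\E_{I,N}X(J)\ge X(I)+bN\log2-A$ for all $I$ and $N$. Then for each $t<b$, most sub-arcs $J$ of every arc $I$ satisfy
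$$
X(J)-X(I)\ge t\log(|I|/|J|),
$$
with constants depending only on $A$, $b$ and $t$.
\end{lemma}

\begin{proof}
Set $Y(I,J)=X(J)-X(I)-t\log(|I|/|J|)$ and choose $n$ with $(b-t)n\log2\ge A+1$. On $\cD_n(I)$, the function $Y(I,\cdot)$ has mean at least $1$ and is bounded in modulus by $B=n(A+|t|)+1$. Let $\theta=1/(2B^2)$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$,
$$
\E_{I,n}\,e^{-\theta Y}\le1-\theta+\theta^2B^2=1-\theta/2.
$$
As $Y$ is additive along nested arcs, iteration gives $\E_{I,N}\,e^{-\theta Y}\le e\,(1-\theta/2)^{\lfloor N/n\rfloor}$. This bounds the proportion of $J\in\cD_N(I)$ with $Y(I,J)<0$.
\end{proof}

\begin{lemma}\label{potential}
Let $v$ be a potential of $F$. If $t<\beta(F)$, then
\begin{equation}\label{eq:descent}
v(z_J)-v(z_I)\ge t\log(|I|/|J|)
\end{equation}
for most sub-arcs $J$ of every arc $I$. Conversely, if \eqref{eq:descent} holds for most sub-arcs of every arc, then $t\le\beta(F)$.
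\end{lemma}

\begin{proof}
For the first statement, choose $R$ with $b_R>t$ and apply Lemmas \ref{box} and \ref{deviation}.

For the converse, fix $z\in\D$ and a large $R$. Put $\delta=1-|z|$ and $N=\lfloor R/\log2\rfloor$. Divide $\T$ into $\lceil8\pi/\delta\rceil$ equal arcs. For $\zeta\in\T$, let $I(\zeta)$ be the arc containing $\zeta$, and let $J(\zeta)\in\cD_N(I(\zeta))$ be the sub-arc containing $\zeta$. Let $w(\zeta)$ be the point of the geodesic ray $[z,\zeta)$ at distance $R$ from $z$.

We have $d_h(z,|z|\zeta)\le2\log(|\zeta-z|/\delta)+O(1)$. Two points moving at unit speed along geodesic rays with a common endpoint do not move apart. Comparing $[z,\zeta)$ with $[|z|\zeta,\zeta)$, we obtain
$$
d_h(z,z_{I(\zeta)})+d_h(w(\zeta),z_{J(\zeta)})\le4\log\frac{|\zeta-z|}\delta+O(1).
$$
Let $d\omega_z=P(z,\cdot)\,dm$ be harmonic measure. Since $\int\log|\zeta-z|\,d\omega_z(\zeta)=\log(1-|z|^2)$, the right hand side has bounded integral against $\omega_z$. As $M_Rv(z)=\int v(w(\zeta))\,d\omega_z(\zeta)$, it follows that
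$$
M_Rv(z)-v(z)=\int_{\T}\bigl(v(z_{J(\zeta)})-v(z_{I(\zeta)})\bigr)\,d\omega_z(\zeta)+O(1).
$$
The kernel $P(z,\cdot)$ varies by a bounded factor on each arc $I(\zeta)$. The integrand is therefore at least $tN\log2$ outside a set of harmonic measure $O(2^{-\eta N})$, and it is $O(N)$ everywhere. Thus $M_Rv(z)-v(z)\ge tR-O(1)$ uniformly in $z$, and \eqref{eq:mean} gives $\beta(F)\ge t$.
\end{proof}

\begin{proof}[Proof of {\em (1)} $\Leftrightarrow$ {\em (2)} $\Leftrightarrow$ {\em (3)}]
The equivalence of (1) and (2) is Lemma \ref{potential} for $v_0=-\log(1-|F|^2)$.

\medskip

(1) $\Rightarrow$ (3). Fix $0<t<\beta(F)$ and $z\in\D$. Put $G=F\circ\varphi_z$ and $v=-\log(1-|G|^2)$. The numbers $b_R$ are the same for $F$ and $G$. Hence \eqref{eq:descent} fails for a proportion at most $\varepsilon=A2^{-\eta N}$ of each $\cD_N(I)$, where $A\ge1$ and $0<\eta\le1$ do not depend on $z$. Let $N\ge2$ be large enough that $\varepsilon<1/3$.

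We build a Cantor set. Generation $0$ is a partition of $\T$ into $16$ equal arcs. The children of an arc $I$ are those $J\in\cD_N(I)$ which satisfy \eqref{eq:descent}. Let $E$ be the intersection over $k$ of the unions of the closed arcs of generation $k$.

Each $\xi\in E$ lies in the closures of a chain $I_0\supset I_1\supset\cdots$, with $I_k$ of generation $k$. The point of $[0,\xi)$ at distance $x$ from $0$ is within $O(N)$ of $z_{I_k}$, where $k=\lfloor x/(N\log2)\rfloor$. Summing \eqref{eq:descent} along the chain, we find that for $w_1,w_2\in[0,\xi)$ with $|w_1|\le|w_2|$,
$$
d_h(G(w_1),G(w_2))\ge v(w_2)-v(w_1)\ge t\,d_h(w_1,w_2)-A_0N,
$$
where $A_0$ is an absolute constant. Thus $E\subset E_z(t,A_0N)$.

Give mass $1/16$ to each arc of generation $0$, and divide the mass of every arc equally among its children. An arc $J$ of generation $k$ receives mass at most $(1-\varepsilon)^{-k}m(J)$. In the limit, we obtain a probability measure $\nu$ on $E$.

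Let $V$ be an open arc, and choose $k\ge0$ with $2^{-(k+1)N}<m(V)\le2^{-kN}$. The arcs of generation $k+2$ which meet $V$ have total $m$-measure at most $(1+2^{-N})m(V)\le(1+\varepsilon)m(V)$. Also, $(1-\varepsilon)^{-k}\le4^{\varepsilon k}\le m(V)^{-\varepsilon}$. Hence
$$
\nu(V)\le\frac{1+\varepsilon}{(1-\varepsilon)^2}\,m(V)^{1-\varepsilon},
$$
and so $\cH^{1-\varepsilon}_\infty(E)\ge1-3\varepsilon$. As content is non-increasing in the dimension, $\cH^d_\infty(E)\ge d$ for all $0<d\le1-3\varepsilon$. Taking $N=\lfloor K/A_0\rfloor$ gives (3), with a smaller $\eta$.

\medskip

(3) $\Rightarrow$ (1). Let $R$ be large, $r=\tanh(R/2)$ and $K=\sqrt R$. Divide $\T$ into $n=\lceil e^R\rceil$ equal arcs. If $p$ of them meet $E_z(t,K)$, then $pn^{-d}\ge d$. Therefore
$$
p/n\ge d\exp\bigl(-e^{-\eta\sqrt R}\log n\bigr),
$$
which tends to $1$ as $R\to\infty$. If $\xi$ lies in one of these $p$ arcs, then $r\xi$ is within distance $\pi$ of a point $r\xi'$ with $\xi'\in E_z(t,K)$. Hence
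$$
d_h\bigl(F(z),F(\varphi_z(r\xi))\bigr)\ge tR-\sqrt R-\pi.
$$
These estimates are uniform in $z$, so $\beta(F)\ge t$.
\end{proof}

\begin{remark}
In Condition (2), it suffices that a fixed proportion $c>0$ of every $\cD_N(I)$ satisfy the inequality. Indeed, suppose this holds with $t>\beta(F)$, and let $t'<\beta(F)$. By Lemma \ref{potential}, the function $X(I)=v_0(z_I)$ satisfies the hypotheses of Lemma \ref{deviation} with $b=ct+(1-c)t'$. The converse in Lemma \ref{potential} then gives $b\le\beta(F)$, which is false for $t'$ close to $\beta(F)$.
\end{remark}

\section{Aleksandrov-Clark measures}

Conditions (4) and (5) only concern heavy arcs, so we have to recover the exact exponent on the remaining arcs. The next lemma does this for both conditions. Its proof rests on the fact that a Poisson integral decays at almost the maximal rate until a heavy arc is met.

\begin{lemma}\label{heavy}
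Let $\nu\ne0$ be either a finite positive measure on $\T$, or a Carleson measure of the form $\sum(1-|z_n|^2)\delta_{z_n}$. Put $U(z)=\int P(z,w)\,d\nu(w)$ and $\Theta(I)=\nu(Q_I)/|I|$. Consider the statements:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $U(z_J)\le(|J|/|I|)^t\,U(z_I)$ for most sub-arcs $J$ of every arc $I$.
\item $\Theta(J)\le(|J|/|I|)^t\,\Theta(I)$ for most sub-arcs $J$ of every heavy arc $I$.
\end{enumerate}
If one of them holds for some $0<t<1$, then the other holds for all smaller exponents.
\end{lemma}

\begin{proof}
We have $\Theta(I)\lesssim U(z_I)$ for every arc, and the reverse inequality for heavy arcs. This gives (ii) from (i).

Now assume (ii), and put $X(I)=-\log U(z_I)$. Since $\log U$ is $1$-Lipschitz, by Lemma \ref{deviation} it suffices to prove that
\begin{equation}\label{eq:goal}
\E_{I,N}X(J)\ge X(I)+tN\log2-O(1)
\end{equation}
for all $I$ and $N$. We use the standard estimate
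$$
|1-\overline wz_J|\gtrsim|J|+(1-|w|)+|\arg(w/\xi_J)|.
$$
Also, if $J\in\cD_N(I)$, $0<\kappa\le1$ and $|1-\overline wz_J|\gtrsim\kappa|I|$, then
\begin{equation}\label{eq:far}
P(z_J,w)\lesssim\kappa^{-2}2^{-N}P(z_I,w),
\end{equation}
because $|1-\overline wz_I|\le|1-\overline wz_J|+|I|$.

\medskip

\noindent{\bf Claim 1.} The estimate \eqref{eq:goal} holds for heavy arcs $I$.

\medskip

For $J\in\cD_N(I)$ and $0\le n\le N$, let $J_n\in\cD_n(I)$ be the arc containing $J$. Let $Q_n^*$ be the union of the squares over $J_n$ and its neighbours in $\cD_n(I)$, and put $a_n(J)=\nu(Q_n^*)/|J_n|$. If $w\in Q_I$ and $n$ is the largest index with $w\in Q_n^*$, then $|1-\overline wz_J|\gtrsim|J_n|$. If $w\notin Q_I$, then \eqref{eq:far} applies with $\kappa(J)=\operatorname{dist}(\xi_J,\T\setminus I)/|I|$, where distances are measured along the circle. Therefore
\begin{equation}\label{eq:split}
U(z_J)\lesssim\kappa(J)^{-2}2^{-N}U(z_I)+\sum_{n=0}^N2^{n-N}a_n(J).
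\end{equation}
Let $\eta$ be the constant in (ii) and let $\theta=\min(\eta/2,1/4)$. Then $\E_{I,N}\,\kappa(J)^{-2\theta}\lesssim1$. For the exceptional arcs $J'\in\cD_n(I)$, we use the trivial bound $\Theta(J')\le2^n\Theta(I)$. This gives
$$
\E_{I,N}\,a_n(J)^\theta\lesssim\bigl(2^{-\theta tn}+2^{(\theta-\eta)n}\bigr)\Theta(I)^\theta\lesssim2^{-\theta tn}U(z_I)^\theta.
$$
Raise \eqref{eq:split} to the power $\theta$ and average. Since $t<1$, we get $\E_{I,N}U(z_J)^\theta\lesssim2^{-\theta tN}U(z_I)^\theta$. Claim 1 now follows from Jensen's inequality.

\medskip

\noindent{\bf Claim 2.} Let $N$ be large. Suppose that no arc of $\cD_N(I)$ is heavy, and that $\nu$ gives no mass to $W_N(I)=Q_I\setminus\bigcup_{J\in\cD_N(I)}Q_J$. Then
$$
\E_{I,N}X(J)\ge X(I)+N\log2-O(\log N).
$$

For $0\le j\le N$, let $\mathcal A_j$ consist of the arcs in $\cD_N(I)$ whose distance from $\T\setminus I$ is at least $j|I|/N^2$. Put
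$$
S_j=\sum_{J\in\mathcal A_j}|J|\,U(z_J),\qquad\Omega_j=\bigcup_{J\in\mathcal A_j}Q_J.
$$
We estimate $S_{j+1}$ by splitting $\nu$ into its parts on and off $\Omega_j$. By \eqref{eq:near}, for any $w\in\overline\D$,
\begin{equation}\label{eq:sum}
\sum_{J\in\cD_N(I)}|J|\,P(z_J,w)\le e\int_0^{2\pi}P(re^{ix},w)\,dx\le2\pi e<25,
\end{equation}
where $r$ is the common modulus of the points $z_J$. None of the arcs is heavy, so $\nu(\Omega_j)\le S_j/100$. The part of $\nu$ on $\Omega_j$ thus contributes at most $S_j/4$.

By assumption, $\nu$-almost every other point $w$ lies outside $Q_I$ or in a square $Q_{J'}$ with $J'\in\cD_N(I)\setminus\mathcal A_j$. In both cases, $|1-\overline wz_J|\gtrsim|I|/N^2$ for $J\in\mathcal A_{j+1}$. By \eqref{eq:far},
$$
S_{j+1}\le S_j/4+O(N^42^{-N})\,|I|\,U(z_I).
$$
The Lipschitz property of $\log U$ gives $S_0\lesssim2^N|I|U(z_I)$. After $N$ iterations, we obtain $S_N\lesssim N^42^{-N}|I|U(z_I)$.

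The family $\mathcal A_N$ omits only a proportion $O(1/N)$ of $\cD_N(I)$. By Jensen's inequality, the average of $X(J)-X(I)$ over $\mathcal A_N$ is at least $N\log2-O(\log N)$. On the omitted arcs, $X(J)-X(I)=O(N)$. This proves Claim 2.

\medskip

Fix $n$ so large that Claim 2 with $N=n$ gives $\E_{I,n}X(J)\ge X(I)+tn\log2$. Starting from an arbitrary arc $I_0=I$, choose $I_{k+1}$ uniformly at random from $\cD_n(I_k)$. The process
$$
Y_k=X(I_k)-X(I)-tkn\log2
$$
has increments $O(n)$. Let $\tau\le\infty$ be the first index for which $I_\tau$ is heavy. Call an index $k<\tau$ {\em bad} if $\cD_n(I_k)$ contains a heavy arc or if $\nu(W_n(I_k))>0$. We show that the expected number of bad indices is bounded.

At a bad index $k$ of the first kind, the conditional probability that $\tau=k+1$ is at least $2^{-n}$. Summing over $k$, we see that the expected number of such indices is at most $2^n$.

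Bad indices of the second kind occur only when $\nu=\sum(1-|z_j|^2)\delta_{z_j}$. The sets $W_n(I')$, for $I'\in\bigcup_k\cD_{kn}(I)$, are disjoint subsets of $Q_I$. If $W_n(I')$ contains a point $z_j$, then its mass is at least $2^{-n}|I'|$. The chain visits $I'$ with probability $|I'|/|I|$. The expected number of such indices is therefore at most $2^n\nu(Q_I)/|I|$, which is bounded by the Carleson condition.

If $k<\tau$ is not bad, then $Y_{k+1}-Y_k$ has non-negative conditional expectation by Claim 2. Hence $\E\,Y_{\min(k,\tau)}\ge-O(1)$. Claim 1, applied to $I_\tau$, gives $\E(Y_k-Y_{\min(k,\tau)})\ge-O(1)$. Adding the two estimates proves \eqref{eq:goal} for $N=kn$. The Lipschitz property extends it to all $N$.
\end{proof}

\begin{proof}[Proof of {\em (1)} $\Leftrightarrow$ {\em (4)}]
For $\nu=\mu_\alpha$, the function $-\log U$ is the potential $v_\alpha$. In (4), we may decrease $t$ and assume that $t<1$. By Lemmas \ref{potential} and \ref{heavy}, the estimate in (4) holds for every $t<\beta(F)$, and conversely it implies $t\le\beta(F)$.
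\end{proof}

\section{Zero sets}

We now apply Lemma \ref{heavy} to the zeros of $F$, and then use the result to construct the examples of Theorem \ref{sharp}.

\begin{proof}[Proof of {\em (1)} $\Leftrightarrow$ {\em (5)}]
By Lemma \ref{rate} and Theorem A, under either condition $F$ is a Blaschke product and $\sigma$ is a Carleson measure. Let $\{z_n\}$ be the zeros and $x_n=1-\rho(z,z_n)^2$. Then
$$
U(z)=\int P(z,w)\,d\sigma(w)=\sum x_n,\qquad|F(z)|^2=\prod(1-x_n),
$$
so $1-e^{-U}\le1-|F|^2\le U$. The Carleson condition implies that $U$ is bounded \cite[Lemma VI.3.3]{garnett}. Thus $U\asymp1-|F|$. By Lemma \ref{heavy}, the estimates in (2) and (5) imply each other with an arbitrarily small loss in the exponent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zeros}]
Each zero $z_n\in Q_I$ lies in a square $Q_J$ with $J\in\cD_N(I)$ and $1-|z_n|\ge|J|/2$, for some $N\ge0$. By the Carleson condition, each $J$ accounts for boundedly many zeros in this way. Such an arc has $1-|F(z_J)|\gtrsim1$ by the Schwarz lemma, so it violates the inequality in (2) once $N$ is large. Hence there are $O(2^{(1-\eta)N})$ such arcs in $\cD_N(I)$, and any $p>1-\eta$ will do.
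\end{proof}

\subsection{Extremal examples}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\varepsilon_k=k2^{-bk}$ and $a_k=1-\varepsilon_k$. Choose $k_0\ge4$ so that $\varepsilon_k\le1/2$ for $k\ge k_0$, and set
$$
F(z)=\prod_{k\ge k_0}\frac{a_k-z^{2^k}}{1-a_kz^{2^k}}.
$$
The zeros of the $k$-th factor lie on the radii through the $2^k$-th roots of unity. Their distance to $\T$ is comparable to $2^{-k}\varepsilon_k$ and less than $2^{-k}$. As $\sum\varepsilon_k<\infty$, $F$ is a Blaschke product.

We verify Condition (5). Let $2^{-j}<|I|\le2^{1-j}$. A factor with $k\ge j$ contributes $O(\varepsilon_k|I|)$ to $\sigma(Q_I)$. A factor with $k<j$ has at most one zero in $Q_I$, and has none unless $2^{-k}\varepsilon_k\lesssim|I|$. Since $2^{-k}\varepsilon_k$ decreases geometrically, these factors contribute $O(|I|)$ in total. So $\sigma$ is a Carleson measure. The factor with $k=j+k_0$ has a zero in $Q_I$, whence
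$$
\sigma(Q_I)\gtrsim\varepsilon_j|I|.
$$

Fix a small $\gamma>0$ and put $l=\lfloor(1-\gamma)N\rfloor$. Discard the $O(2^l)$ arcs of $\cD_N(I)$ which contain a $2^{j+l}$-th root of unity. The squares over the remaining arcs only contain zeros of factors with $k>j+l$. Their total mass is at most a constant times
$$
|I|\sum_{k>j+l}\varepsilon_k\lesssim N2^{-bl}\varepsilon_j|I|\lesssim N2^{-bl}\sigma(Q_I).
$$
By Chebyshev's inequality, all but a proportion $O(2^{-\gamma N})$ of the arcs $J\in\cD_N(I)$ satisfy
$$
\frac{\sigma(Q_J)}{|J|}\lesssim N2^{\gamma N-bl}\,\frac{\sigma(Q_I)}{|I|}.
$$
Since $\gamma$ is arbitrary, (5) holds for every $0<t<b$. Thus $F$ is BC and $\beta(F)\ge b$.

For $z$ near $\T$, choose $k\ge k_0$ with $1\le2^k(1-|z|)<2$ and put $w=z^{2^k}$. Then $|w|\le1/e$ and
$$
1-|F(z)|^2\ge\frac{(1-a_k^2)(1-|w|^2)}{|1-a_kw|^2}\gtrsim\varepsilon_k.
$$
This proves \eqref{eq:sharp}. Consequently, for fixed $z$,
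$$
d_h(F(z),F(z'))\le b\,d_h(z,z')-\log d_h(z,z')+O_z(1),\qquad|z'|\to1.
$$
It follows that $E_z(b,K)=\varnothing$ and $\beta(F)=b$. The identity $\beta(F)=1-D^+(C)$, proved in the next section, gives $D^+(C)=1-b$.
\end{proof}

\section{Critical sets}

It remains to compute $\beta(F)$ from the critical set. Let $F$ be BC. By Theorem A, $C$ is quasi-separated. Hence, uniformly in $z$,
\begin{equation}\label{eq:count}
\#\bigl(C\cap B_h(z,R)\bigr)\lesssim e^R,\qquad\sum_{c\in C}\bigl(1-\rho(z,c)\bigr)^2\lesssim1.
\end{equation}
We write
$$
H(z)=\sum_{c\in C}\log^+\frac1{2\rho(z,c)}.
$$

\begin{lemma}\label{local}
If $F$ is BC, then $\log D_hF+H$ is bounded on $\D\setminus C$. Moreover, $M_R(\log D_hF)(z)$ is bounded uniformly in $z\in\D$ and $R\ge2$.
\end{lemma}

\begin{proof}
By Jensen's formula,
$$
\log D_hF(z)+H(z)=\int_{\T}\log|G_z'(\xi/2)|\,dm(\xi).
$$
The Schwarz lemma gives $|G_z'|\le4/3$ on $\{|w|\le1/2\}$. Since no sequence of the maps $G_z$ tends to $0$, the maximum of $|G_z'|$ on $\{|w|\le1/4\}$ is bounded below. At a point where this maximum is attained, $\log|G_z'|$ is at most its Poisson integral over $\{|w|=1/2\}$. The Poisson kernel at that point lies between $1/3$ and $3$, so the integral above is bounded on both sides.

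For the second statement, it suffices to bound $M_RH(z)$. The circle $\partial B_h(z,R)$ has length $2\pi\sinh R$. Each term of $H$ has integral $O(1)$ along it with respect to hyperbolic arclength, since its singularity is logarithmic. Only the points $c$ with $d_h(z,c)<R+\log3$ contribute, and by \eqref{eq:count} there are $O(e^R)$ of them.
\end{proof}

\begin{lemma}\label{RH}
If $F$ is BC, then uniformly in $z\in\D$ and $R\ge2$, with $r=\tanh(R/2)$,
$$
\int_{\T}d_h\bigl(F(z),F(\varphi_z(r\xi))\bigr)\,dm(\xi)+\sum_{1/2<\rho(z,c)<r}\bigl(1-\rho(z,c)\bigr)=R+O(1).
$$
\end{lemma}

\begin{proof}
Consider the continuous function
$$
\Sigma(z)=\sum_{\rho(z,c)\le1/2}\log(2r)+\sum_{1/2<\rho(z,c)<r}\log\frac r{\rho(z,c)}.
$$
For $z\notin C$, Jensen's formula and Lemma \ref{local} give
$$
\int_{\T}\log|G_z'(r\xi)|\,dm(\xi)=\log D_hF(z)+H(z)+\Sigma(z)=\Sigma(z)+O(1).
$$
On the other hand,
$$
\log|G_z'(r\xi)|=\log D_hF(\varphi_z(r\xi))+R-d_h(0,G_z(r\xi))+O(1).
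$$
Integrating and using the second part of Lemma \ref{local}, we obtain
$$
\int_{\T}d_h(0,G_z(r\xi))\,dm(\xi)+\Sigma(z)=R+O(1).
$$
By continuity, this also holds for $z\in C$. Finally, for $1/2<\rho<r$,
$$
\log(r/\rho)=(1-\rho)+O\bigl((1-\rho)^2\bigr)+O(e^{-R}).
$$
By \eqref{eq:count}, $\Sigma(z)$ differs from the sum in the statement by $O(1)$.
\end{proof}

\begin{proof}[Proof of {\em (1)} $\Leftrightarrow$ {\em (6)}]
By Lemma \ref{rate} and Theorem A, either condition implies that $F$ is BC, and hence a maximal Blaschke product with quasi-separated critical set. Divide the formula of Lemma \ref{RH} by $R=\log\frac1{1-r}+O(1)$ and let $R\to\infty$. Since the error is uniform in $z$, we get $\beta(F)=1-D^+(C)$. This completes the proof of Theorem \ref{main}.
\end{proof}

\subsection{The pointwise formula}

\begin{proof}[Proof of Theorem \ref{pointwise}]
We divide $F'$ by a canonical product of the classical kind. Put $y_c=1-\rho(z,c)^2$ and
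\begin{align*}
e_c(z)&=\log\rho(z,c)+\frac{1-|c|^2}2\operatorname{Re}\frac{1+\overline cz}{1-\overline cz}\\
&=\frac{\log(1-y_c)+y_c}2+\frac{|z|^2}2\cdot\frac{(1-|c|^2)^2}{|1-\overline cz|^2}.
\end{align*}
The second expression and \eqref{eq:count} show that $\sum e_c$ converges locally uniformly on $\D\setminus C$, and that
$$
\sum_{c\in C}e_c(z)=-H(z)+|z|^2n_C(z)+O(1).
$$
The first expression shows that $h=\log|F'|-\sum e_c$ extends harmonically to $\D$.

By quasi-separation,
$$
|\nabla n_C(z)|\lesssim\sum_{c\in C}\frac{(1-|c|^2)^2}{|1-\overline cz|^3}\lesssim\int_\D\frac{dA(w)}{|1-\overline wz|^3}\lesssim\frac1{1-|z|},
$$
where $dA$ is Euclidean area. Thus $n_C$ is Lipschitz, and in particular $(1-|z|^2)n_C(z)$ is bounded. Lemma \ref{local} now gives
$$
h(z)=d_h(0,z)-d_h(0,F(z))-n_C(z)+O(1).
$$
The right hand side has uniformly bounded oscillation on hyperbolic balls of radius $1$. Since $h$ is harmonic, $(1-|z|)|\nabla h(z)|$ is bounded. Hence $-h$ is the real part of a Bloch function.
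\end{proof}

\subsection{H\"older exponents and dimension}

Fix a partition of $\T$ into $16$ equal arcs $I$, and let $\cD_N$ be the union of the families $\cD_N(I)$. We write $J_N(\xi)$ for the arc of $\cD_N$ containing $\xi$, and $z_N(\xi)=z_{J_N(\xi)}$. Note that $d_h(r\xi,z_N(\xi))=O(1)$ when $1-r\asymp2^{-N}$.

\begin{proof}[Proof of Corollary \ref{holder}]
(a) We may assume that $t>0$. If the estimate fails at $\xi$, then $J_N(\xi)$ violates the inequality in (2) for infinitely many $N$. There are $O(2^{(1-\eta)N})$ such arcs in $\cD_N$, where we may take $\eta<1$. So the exceptional set has dimension at most $1-\eta$.

(b) By Makarov's law of the iterated logarithm \cite{makarov}, a Bloch function satisfies $|g(r\xi)|=O(\sqrt{R\log\log R})$ for almost every $\xi$, where $R=d_h(0,r)$. The formula therefore follows from Theorem \ref{pointwise}. Together with (a), it gives $\limsup D_C(r\xi)\le D^+(C)$ almost everywhere.

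For the lower bound, let $b>1-D^-(C)$. By Lemma \ref{RH} and \eqref{eq:mean}, we have $T_R((D_hF)^2)\le b$ on $\D$ for large $R$. Apply Lemmas \ref{box} and \ref{deviation} to $-v_0$, with $-b$ in place of $b$. The Borel-Cantelli lemma then shows that
$$
\limsup_{r\to1}\frac{\log(1-|F(r\xi)|)}{\log(1-r)}\le b
$$
almost everywhere. Hence $\liminf D_C(r\xi)\ge D^-(C)$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimension}]
We use three standard facts about an inner function $F$; see \cite[Chapter 9]{cima}. Its boundary values push $\omega_z$ forward to $\omega_{F(z)}$. The measure $\mu_\alpha$ is carried by the set where $F$ has radial limit $\alpha$. Lastly, $\int\mu_\alpha(B)\,dm(\alpha)=m(B)$ for every Borel set $B\subset\T$.

For any $w\in\D$, we have $\omega_w\{\alpha:|\alpha-w|>N^2(1-|w|)\}\lesssim N^{-2}$. Also, $dm\lesssim|J|\,d\omega_{z_J}$ on $J$. Using the first fact and summing over $J\in\cD_N$, we get
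$$
m\bigl\{\xi:|F(\xi)-F(z_N(\xi))|>N^2(1-|F(z_N(\xi))|)\bigr\}\lesssim N^{-2}.
$$
By the Borel-Cantelli lemma, for almost every $\xi$ and all large $N$,
\begin{equation}\label{eq:track}
\log P\bigl(F(z_N(\xi)),F(\xi)\bigr)=-\log\bigl(1-|F(z_N(\xi))|\bigr)+O(\log N).
\end{equation}
By the other two facts, for almost every $\alpha$, the measure $\mu_\alpha$ is carried by the points $\xi$ with $F(\xi)=\alpha$ at which \eqref{eq:track} and Corollary \ref{holder}(b) hold. Fix such an $\alpha$ and let $u=P(F,\alpha)$.

By \eqref{eq:sum}, $\sum_{J\in\cD_N}|J|u(z_J)\lesssim u(0)$. The arcs $J\in\cD_N$ with $\mu_\alpha(J)<N^{-2}|J|u(z_J)$ therefore have total $\mu_\alpha$-mass $O(N^{-2})$. So $\mu_\alpha$-almost every $\xi$ lies in only finitely many of them. For such $\xi$ and small $\delta$, choose $N$ with $|J_N(\xi)|\le\delta<2|J_N(\xi)|$. Then
$$
N^{-2}\delta\,u(z_N(\xi))\lesssim\mu_\alpha(J_N(\xi))\le\mu_\alpha(I(\xi,\delta))\lesssim\delta\,u(z_N(\xi)).
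$$
Combining this with \eqref{eq:track}, we obtain
$$
\frac{\log\mu_\alpha(I(\xi,\delta))}{\log\delta}=1-\frac{\log\bigl(1-|F((1-\delta)\xi)|\bigr)}{\log\delta}+o(1).
$$
The result now follows from Corollary \ref{holder}(b).
\end{proof}

\end{document}
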